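# A short proof of Sabot's theorem on random blow-ups of fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabot proved three results about Laplacians on blow-ups of a finitely ramified self-similar set. The essential spectrum is the support of the density of states. The spectral type is almost surely constant. Neumann–Dirichlet eigenfunctions are almost surely complete if they carry the whole density of states. We write all the resolvents involved as compressions of one non-random bounded operator on one Hilbert space. A single averaging argument then yields all three results, for lattices and continuous fractals together.

## 1. The theorem

### Setting

The setting is that of [S1] and [S2, Ch. 1], with the maps indexed by $\mathbb Z_N=\mathbb Z/N\mathbb Z$. Let $X=\bigcup_i\Psi_i(X)$ be a finitely ramified self-similar set. Let $x_i$ be the fixed point of the similitude $\Psi_i$, and let $F\subset\{x_i\}$ be the boundary of $X$. Thus, for $i\ne j$,
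$$\Psi_i(X)\cap\Psi_j(X)=\Psi_i(F)\cap\Psi_j(F),\qquad x_i\notin\Psi_j(X)\ \text{ if }x_i\in F.\tag{1}$$
Fix weights $\alpha_i,\beta_i\in(0,1)$ such that $\sum\beta_i=1$ and $\alpha_i\beta_i$ is independent of $i$. The model cell $(K,m,a,D)$ is one of the following.

- **Discrete case.** Here $K=F$, $m$ is a strictly positive measure, $D=\mathbb R^F$, and $a$ is the energy of a connected weighted graph on $F$.
- **Continuous case.** Here $K=X$, $m$ is the self-similar measure with weights $\beta_i$, and $(a,D)$ is a self-similar Dirichlet form. In particular, $f\in D$ exactly when all $f\circ\Psi_i\in D$, and then $a(f)=\sum_i\alpha_i^{-1}a(f\circ\Psi_i)$.

With the norm $\|f\|_D^2=a(f)+\int f^2dm$, the space $D$ is a separable Hilbert space, compactly and densely embedded in $C(K)$. In the continuous case this is part of the standard construction of the form [K, Ch. 3].

A *blow-up* is a sequence $\omega\in\mathbb Z_N^{\mathbb N}$. Probabilities and expectations refer to the uniform product measure. Let $G_n=\mathbb Z_N^n$, viewed inside the group $G=G_\infty$ of finitely supported sequences. For $v\in G_n$ put $\Psi_v=\Psi_{v_n}\circ\dots\circ\Psi_{v_1}$ and $\beta_v=\prod_k\beta_{v_k}$. **Throughout, $w=(\omega_1,\dots,\omega_n)$.** For $g\in G_n$ set
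$$\Phi_g=\Psi_w^{-1}\circ\Psi_{w+g},\qquad c_g=\beta_{w+g}/\beta_w .$$
Neither changes when $n$ is increased.

For $n\le\infty$, the blown-up set $K_n$ is the union of the *cells* $\Phi_g(K)$, $g\in G_n$. Its boundary is $\partial K_n=\Psi_w^{-1}(F)$ for finite $n$, and $\partial K_\infty=\bigcap_k\bigcup_{n\ge k}\partial K_n$. The set $\partial K_\infty$ is empty unless $\omega$ is eventually equal to some $i$ with $x_i\in F$. In that case it is the single point $\Psi_w^{-1}(x_i)$, for large $n$ [S2, §1.1.1].

Each cell carries a copy of $m$ and a copy of $a$. Since $\alpha_i\beta_i$ is constant, both are scaled by the same factor $c_g$. Summing over cells gives the measure $m_n$ and the form $a_n$, so
$$a_n(f)+\int f^2dm_n=\sum_{g\in G_n}c_g\|f\circ\Phi_g\|_D^2\qquad(n\le\infty).\tag{2}$$
The Neumann domain $D_n^+$ consists of the functions on $K_n$ for which all $f\circ\Phi_g\in D$ and this sum is finite. The Dirichlet domain $D_n^-$ consists of those that also vanish on $\partial K_n$. Let $H_n^\pm\le0$ be the generators of these forms, and put $H^\pm=H_\infty^\pm$.

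For finite $n$, an *N–D eigenfunction* is an eigenfunction of $H_n^+$ that vanishes on $\partial K_n$. Let $\nu_n$ count the eigenvalues of $H_n^+$ and let $\nu_n^{ND}$ count the N–D eigenvalues, with multiplicity. The density of states and the density of N–D eigenvalues are the vague limits
$$\mu=\lim N^{-n}\nu_n,\qquad \mu^{ND}=\lim N^{-n}\nu_n^{ND}.$$
As in [S1], their existence is part of the setting (see [KL] for $\mu$).

Let $\mathcal H_{ND}\subset L^2(m_\infty)$ be the closed span of all N–D eigenfunctions, extended by zero. Write $\Sigma^\pm,\Sigma^\pm_{ess},\Sigma^\pm_{ac},\Sigma^\pm_{sc},\Sigma^\pm_{pp}$ for the usual closed spectral sets of $H^\pm$. Write $\Sigma_{ND}$ for its spectrum on $\mathcal H_{ND}$, and $\tilde\Sigma_{pp}^\pm$ for its pure point spectrum on $\mathcal H_{ND}^\perp$.

**Theorem.** *The following hold in both the discrete and the continuous case.*

**(A)** *For every $\omega$, $\Sigma^+_{ess}=\Sigma^-_{ess}=\operatorname{supp}\mu$. If $I$ is an open interval with $\mu(I)=0$, then*
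$$\operatorname{rank}1_I(H^\pm)\le|\partial K_\infty|\le1 .$$
*In particular, eigenvalues outside $\operatorname{supp}\mu$ are simple, and $\Sigma^\pm=\operatorname{supp}\mu$ if $\partial K_\infty=\emptyset$.*

**(B)** *Each of $\Sigma^\pm,\Sigma_{ac}^\pm,\Sigma_{sc}^\pm,\Sigma_{pp}^\pm,\tilde\Sigma_{pp}^\pm,\Sigma_{ND}$ is almost surely equal to a set that depends neither on $\omega$ nor on the sign.*

**(C)** *If $J$ is a Borel set with $(\mu-\mu^{ND})(J)=0$, then almost surely $\operatorname{ran}1_J(H^\pm)\subset\mathcal H_{ND}$. In particular, if $\mu=\mu^{ND}$, then almost surely $\mathcal H_{ND}=L^2(m_\infty)$, and $H^+=H^-$ is pure point with a complete set of compactly supported eigenfunctions.*

### Previous work and what is new

Parts (A), (B) and (C) contain the three main propositions of Sabot [S1]. Earlier special cases are due to Teplyaev [T] for the Sierpiński gasket and to Sabot [S3] for nested fractals. I know of no later proof of the full theorem. Analogous statements in other settings are proved with traces on von Neumann algebras in [LPV] and [LV].

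The arXiv version of [S1] gives three separate arguments, each written out for lattices. Its proof of (A) truncates approximate eigenfunctions, copies them into many cells and counts the copies. In the continuous case this needs smooth approximation within the operator domain, for which the reader is sent to [S3]. The inclusion $\operatorname{supp}\mu\subset\Sigma^\pm_{ess}$ and the measurability of the Lebesgue decomposition are quoted.

What is new here is the proof. It makes two simplifications.

1. **One bounded operator.** We cut the space into its cells and use the form norm. The blow-up, the level and the boundary condition then enter only through an orthogonal projection. The weights disappear, operator domains are never used, and the continuous case needs no separate treatment.
2. **One averaging argument.** The Proposition of §3 gives (C) at once and supplies the measurability for (B). It also gives (A) for *every* blow-up, replacing the copying and counting of approximate eigenfunctions.

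The bound of one eigenvalue per gap in (A) and the local form of (C) are small by-products that are not stated in [S1]. Beyond the setting above, §§2–4 use only textbook Hilbert space and measure theory.

Several ideas are borrowed. The action of $G$ and the averaging over the position of the initial cell come from [S1], where they also give an exact trace formula for lattices. The zero–one argument goes back to Pastur [P] and Kunz–Souillard [KS], and the covering argument used with it is standard (compare [CFKS, Ch. 9]). Describing a gluing by a subspace of a decoupled direct sum is customary for quantum graphs [Po].

## 2. Cutting into cells

Let $W=W_\infty=\ell^2(G;D)$, and let $W_n$ consist of the families supported in $G_n$. Define the operator $0\le B\le1$ and the unitary shifts $\tau_h$, $h\in G$, by
$$\langle Bu,u'\rangle=\sum_{g\in G}\int u_gu'_g\,dm,\qquad(\tau_hu)_g=u_{g+h}.$$
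The shifts commute with $B$. None of these objects depends on $\omega$.

By (2), the map
$$f\longmapsto u=(c_g^{1/2}f\circ\Phi_g)_{g\in G_n}$$
identifies $D_n^\pm$, with its form norm, isometrically with a closed subspace $V_n^\pm\subset W_n$. The space $V_n^+$ consists of the families that fit together to a function on $K_n$. Let $P_n^\pm$ be the orthogonal projection of $W$ onto $V_n^\pm$.

Under this identification, $\langle Bu,u'\rangle=\int ff'dm_n$. By definition, $(1-H_n^\pm)^{-1}f$ is the element of $D_n^\pm$ whose form inner product with each $f'\in D_n^\pm$ equals $\int ff'dm_n$. So the resolvent, acting on the form domain, is the compression
$$R_n^\pm=P_n^\pm B\,|_{V_n^\pm}\qquad(n\le\infty).\tag{3}$$
For finite $n$, let $E_n\subset V_n^-$ be the closed span of the N–D eigenfunctions of level $n$. Let $E_\infty$ be the closed span of all the $E_n$. **We omit the index $\infty$ and, usually, the sign $+$.** Thus $V_n=V_n^+$, $P=P_\infty^+$, and so on.

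Nothing is lost by working with (3). The map $(1-H^\pm)^{1/2}$ is unitary from the form domain onto the $L^2$ space on which $H^\pm$ acts, and it commutes with the resolvent. It only rescales eigenfunctions, so it carries $E$ onto $\mathcal H_{ND}$.

From now on we use the spectral variable $r=(1-\lambda)^{-1}$. This is a diffeomorphism from $(-\infty,1)$ onto $(0,\infty)$, so it preserves all the notions in the theorem. We regard the spectral sets and the measures $\nu_n,\nu_n^{ND},\mu,\mu^{ND}$ as living on $(0,\infty)$.

**Lemma.**

- **(a)** *For finite $n$, $V_n^\pm(\omega)=\tau_wV_n^\pm(0)$ and $E_n(\omega)=\tau_wE_n(0)$, where $0$ is the zero sequence.*
- **(b)** *$P_n\to P$ strongly. If $u\in W_k$, then $\|P_nu\|$, $n\ge k$, decreases to $\|Pu\|$.*
- **(c)** *The spaces $V_n^-$ increase, and their union is a dense subspace of $V^-$.*

*Proof.* (a) We have $u_g=\beta_{w+g}^{1/2}\hat f\circ\Psi_{w+g}$, where $\hat f=\beta_w^{-1/2}f\circ\Psi_w^{-1}$. As $f$ ranges over $D_n^\pm$, the function $\hat f$ ranges over a set independent of $\omega$. This proves the first identity. The second follows because $E_n$ is defined in terms of $V_n^\pm$ and $B$.

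(b) The space $V_n\oplus W_n^\perp$ consists of the families whose coordinates in $G_n$ fit together. These spaces decrease to $V$, so their projections decrease strongly to $P$. On $W_k$, for $n\ge k$, those projections agree with $P_n$. Finally, $\bigcup_kW_k$ is dense in $W$.

(c) By (1), $K_n$ meets $\partial K_{n+1}$ and the remaining cells of $K_{n+1}$ only in $\partial K_n$. Extension by zero therefore gives $V_n^-\subset V_{n+1}^-$ for all $n$, and hence $V_n^-\subset V^-$.

Iterating (1) shows that distinct cells meet only at images of $F$. It also shows that the boundary point $\Psi_w^{-1}(x_i)$ lies in just one cell of $K_n$, the one labelled $g(i,n)=(i,\dots,i)-w$.

For each $x_i\in F$ fix $\phi_i\in D$ equal to $1$ at $x_i$ and to $0$ on the rest of $F$. Given $u\in V^-$, discard its coordinates outside $G_n$. Then, for each $x_i\in F$, subtract $u_{g(i,n)}(x_i)\,\phi_i$ from the coordinate $g(i,n)$. The result lies in $V_n^-$, and it tends to $u$ provided that $u_{g(i,n)}(x_i)\to0$.

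If $\omega$ is eventually $i$, this number vanishes for large $n$, by the boundary condition. Otherwise $g(i,n)$ eventually leaves every finite set, so $\|u_{g(i,n)}\|_D\to0$, and evaluation at $x_i$ is continuous on $D$. ∎

An N–D eigenfunction of level $n$ is a nonzero $u\in V_n^-$ with $P_n(B-r)u=0$ for some $r$. Since $B$ preserves $W_n$, parts (b) and (c) show that the same holds at all higher levels, including $\infty$. This recovers the familiar facts that the $E_n$ increase and that $E$ is spanned by eigenvectors of $R^\pm$.

## 3. The averaging inequality

We treat two choices at once. For $n\le\infty$, let $Q_n$ be the orthogonal projection onto $V_n$ (first choice) or onto $V_n\ominus E_n$ (second choice). Put
$$T_n=Q_nBQ_n .$$
This operator equals $R_n$ on the range of $Q_n$ and vanishes on its orthogonal complement. For finite $n$, its nonzero eigenvalues are counted by $\kappa_n=\nu_n$ or by $\kappa_n=\nu_n-\nu_n^{ND}$, respectively.

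Since $P_n\to P$ and the $E_n$ increase, $T_n\to T$ strongly. Lemma (a), followed by passage to this limit, gives
$$T_n(\omega)=\tau_wT_n(0)\tau_w^{-1},\qquad T(\omega+h)=\tau_hT(\omega)\tau_h^{-1}\quad(h\in G).\tag{4}$$

Fix an orthonormal basis $(e_j)_{j\ge1}$ of $W$ in which each vector has only one nonzero coordinate. Consider the finite measure
$$J\longmapsto\sum_{j\ge1}2^{-j}\langle1_J(T(\omega))e_j,e_j\rangle,\qquad J\subset(0,\infty)\text{ Borel}.$$
It vanishes on $J$ exactly when $1_J(T(\omega))=0$. Call it $\rho_\omega$ for the first choice and $\tilde\rho_\omega$ for the second. Thus $\rho_\omega$ has the same null sets as the spectral resolution of $R$, and $\tilde\rho_\omega$ has the same null sets as that of $R|_{V\ominus E}$.

**Proposition.** *For each Borel set $J\subset(0,\infty)$, the quantities $\rho_\omega(J)$ and $\tilde\rho_\omega(J)$ are measurable in $\omega$, and*
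$$\mathbb E\,\rho_\omega(J)\le\mu(J),\qquad\mathbb E\,\tilde\rho_\omega(J)\le(\mu-\mu^{ND})(J).$$

*Proof.* Let $\varphi\ge0$ be continuous with compact support in $(0,\infty)$. The number $\langle\varphi(T_n)e_j,e_j\rangle$ depends only on $w$. By polynomial approximation it converges to $\langle\varphi(T)e_j,e_j\rangle$, which is therefore measurable.

The vectors $\tau_w^{-1}e_j$, $w\in G_n$, occupy different coordinates, so they are orthonormal. By (4),
$$\begin{aligned}\mathbb E\langle\varphi(T_n)e_j,e_j\rangle&=N^{-n}\sum_{w\in G_n}\langle\varphi(T_n(0))\tau_w^{-1}e_j,\tau_w^{-1}e_j\rangle\\&\le N^{-n}\operatorname{Tr}\varphi(T_n(0))=N^{-n}\int\varphi\,d\kappa_n .\end{aligned}$$
Let $n\to\infty$ using Fatou's lemma, and sum over $j$ with weights $2^{-j}$. This proves the assertions with $\varphi$ in place of $1_J$. They extend to open sets by monotone convergence, and to Borel sets by the monotone class theorem and outer regularity. ∎

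## 4. Proof of the theorem

Only countably many $\omega$ have $\partial K_\infty\ne\emptyset$. Hence $H^+=H^-$ almost surely, and signs may be ignored in (B) and (C).

### Proof of (C)

By the Proposition, $\tilde\rho_\omega(J)=0$ almost surely. Then $1_J(R)$ vanishes on $V\ominus E$, so its range lies in $E$.

If $\mu=\mu^{ND}$, take $J=(0,\infty)$. The resolvent $R$ is positive and injective, so $1_J(R)$ is the identity and $E=V$. Thus the N–D eigenfunctions are complete both in the form norm and in $L^2$. ∎

### Proof of (A)

Fix any $\omega$.

*Points of the support.* Let $r\in\operatorname{supp}\mu$ and $0<\varepsilon<r$. Let $Z_n$ be the spectral subspace of $R_n$ for $(r-\varepsilon,r+\varepsilon)$. By the definition of $\mu$, $\dim Z_n\to\infty$. The subspace $Z_n\cap V_n^-$ has codimension at most $|F|$ in $Z_n$. By (3) and Lemma (b), its elements satisfy
$$\|(R^\pm-r)u\|\le\|P(B-r)u\|\le\|P_n(B-r)u\|\le\varepsilon\|u\|.$$
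So the projection $1_{[r-\varepsilon,r+\varepsilon]}(R^\pm)$ is injective on subspaces of arbitrarily large dimension. It therefore has infinite rank for every such $\varepsilon$, and $r\in\Sigma_{ess}^\pm$.

*Gaps.* It suffices to treat a bounded interval $I=(r-\delta,r+\delta)\subset(0,\infty)$ with $\mu(I)=0$. By the Proposition, $1_I(R(\omega'))=0$ for almost every $\omega'$. For any $n$ we can choose such an $\omega'$ with the same first $n$ letters as $\omega$, because cylinders have positive probability. The two blow-ups share $V_n^-$ and $P_n$. Hence, for $u\in V_k^-$ and $n\ge k$, Lemma (b) applied to $\omega'$ gives
$$\delta\|u\|\le\|P(\omega')(B-r)u\|\le\|P_n(\omega)(B-r)u\| .$$
Let $n\to\infty$ and then use Lemma (c). For our given $\omega$ we obtain
$$\|(R^+-r)u\|\ge\delta\|u\|\qquad\text{for all }u\in V^-.\tag{5}$$

Put $Z^\pm=\operatorname{ran}1_I(R^\pm)$. Every nonzero $u\in Z^\pm$ satisfies $\|(R^\pm-r)u\|<\delta\|u\|$. Comparing with (5) gives two conclusions.

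- No nonzero $u\in Z^+$ lies in $V^-$.
- No nonzero $u\in Z^-$ has $R^+u\in V^-$, since then $R^+u=R^-u$ by (3).

So the maps $u\mapsto u$ and $u\mapsto R^+u$ embed $Z^+$ and $Z^-$, respectively, in $V^+/V^-$. This quotient has dimension at most $|\partial K_\infty|$. This proves the rank bound, and with it the inclusion $\Sigma_{ess}^\pm\subset\operatorname{supp}\mu$. ∎

### Proof of (B)

By (A), $\Sigma=\operatorname{supp}\mu$ almost surely. The set $\Sigma_{ND}$ is the closure of the set of N–D eigenvalues, which is independent of $\omega$ by Lemma (a). The four remaining sets are the supports of the Lebesgue components
$$\rho_\omega^{ac},\qquad\rho_\omega^{sc},\qquad\rho_\omega^{pp},\qquad\tilde\rho_\omega^{pp}.$$
Let $\eta_\omega$ be one of these, and let $I\subset(0,\infty)$ be an open interval with rational endpoints.

We first check that $\eta_\omega(I)$ is measurable. For a finite measure $\sigma$ on $\mathbb R$, let $s(k,l)$ be the supremum of $\sigma(U)$ over unions $U$ of at most $k$ rational open intervals of total length less than $1/l$. Then
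$$\sigma^{pp}(\mathbb R)=\sup_k\inf_l s(k,l),\qquad(\sigma^{pp}+\sigma^{sc})(\mathbb R)=\inf_l\sup_k s(k,l).$$
For "$\le$", cover finitely many atoms in the first formula, and a compact Lebesgue-null set in the second. For "$\ge$", note that an atomless finite measure is uniformly small on short intervals, and an absolutely continuous one is uniformly small on sets of small Lebesgue measure. All these suprema and infima are countable. Applying the formulas to $\rho_\omega|_I$ and $\tilde\rho_\omega|_I$ proves measurability.

By (4), replacing $\omega$ by $\omega+h$ preserves the null sets of $\rho_\omega$ and $\tilde\rho_\omega$, and hence those of their Lebesgue components. So the event $\{\eta_\omega(I)>0\}$ is unaffected by changing finitely many letters. By Kolmogorov's zero–one law it has probability $0$ or $1$. There are countably many intervals $I$, and these events determine $\operatorname{supp}\eta_\omega$. The support is therefore almost surely constant. ∎
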